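# A short heat-flow proof of the density Frankl–Rödl theorem on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami and Li proved that a random copy of an "inductive" configuration lies in a set $A\subseteq S^{n-1}$ with probability $\Omega(\sigma(A)^C)$, provided that $\sigma(A)\gg n^{-\epsilon}$. We give a short proof by differentiating one expectation along the heat flow. It uses no spherical harmonics, logarithmic Sobolev inequality or hypercontractivity. The argument also improves their constants, and it applies to all linearly independent configurations and to exponentially small sets.

## 1. Introduction

Let $\sigma$ be the uniform probability measure on $S^{n-1}$. All sets are measurable. A *random copy* of unit vectors $v_1,\dots,v_k\in\mathbb R^n$ is
$$(x_1,\dots,x_k)=(Uv_1,\dots,Uv_k),$$
where $U$ is Haar distributed on $O(n)$. Equivalently, it is a uniformly random tuple with the same Gram matrix $R=(\langle v_i,v_j\rangle)$.

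### The known theorem

A configuration of $k\ge 2$ distinct unit vectors is *inductive* if $\langle v_i,v_j\rangle=r_i$ for all $i<j$. Put
$$\phi_c(r)=\frac{r-c^2}{1-c^2},\qquad c_1=r_1,\qquad c_i=(\phi_{c_{i-1}}\circ\dots\circ\phi_{c_1})(r_i)\quad(1<i<k).$$
The points $v_i,\dots,v_k$ lie on the subsphere $\{x:\langle x,v_j\rangle=r_j\text{ for all }j<i\}$. When this subsphere is recentred and rescaled to a unit sphere, $c_i$ is the inner product of $v_i$ with each later point. Since the points are distinct, $|c_i|<1$ for all $i$, except that $c_{k-1}$ may equal $-1$. The configuration is *non-antipodal* if this exception does not occur. In that case, set
$$Q_i=\prod_{j=1}^{i}\frac{1+|c_j|}{1-|c_j|},\qquad C_R=\sum_{i=1}^{k-1}\frac{2Q_{i-1}}{1-|c_i|}=\sum_{i=1}^{k-1}(Q_{i-1}+Q_i),\qquad \epsilon_R=\frac1{Q_{k-1}},$$
with $Q_0=1$.

**Theorem GL** (Guruswami–Li [9, Theorem 4.6]). *Fix a non-antipodal inductive configuration. If $\sigma(A)\ge\omega(n^{-\epsilon_R})$ as $n\to\infty$, then a random copy lies in $A$ with probability $\Omega_R(\sigma(A)^{C_R})$.*

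Their Theorem 1.1 is the case of the regular simplex, where all $r_i$ equal some $r\in(-\frac1{k-1},1)$.

The proof in [9] is the only one I know. It has four stages.

1. Diagonalize the spherical averaging operator by spherical harmonics.
2. Estimate Gegenbauer polynomials uniformly in the degree, to compare this operator with the Poisson semigroup.
3. Obtain a two-set inequality from Beckner's logarithmic Sobolev inequality [3] and the reverse hypercontractivity theorem of Mossel, Oleszkiewicz and Sen [12]. The orthogonal case is taken from Klartag and Regev [10].
4. Iterate that inequality on subspheres, selecting a set of "good" points at each step.

There are several related results that give existence without counting copies. Matoušek and Rödl [11] proved a colouring theorem for simplices of circumradius less than $1$. Castro-Silva, de Oliveira Filho, Slot and Vallentin [6] showed that sets avoiding a regular simplex with $r>0$ are exponentially small. Zakharov [13] showed that sets with no $k$ pairwise orthogonal vectors have measure at most $\exp(-c\min\{\sqrt n,n/k\})$.

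### What is new

Call positive numbers $p_1,\dots,p_k$ *admissible* for $v_1,\dots,v_k$ if
$$\Big|\sum_i s_iv_i\Big|^2\ \ge\ \sum_i \frac{s_i^2}{p_i}\qquad\text{for all }s\in\mathbb R^k. \tag{1}$$
This forces $p_i\ge1$ and the linear independence of the $v_i$. Conversely, for independent vectors one can take every $p_i=1/\lambda$, where $\lambda$ is the least eigenvalue of $R$.

**Theorem 1.** *Let $2\le k\le n$, and let $p_1,\dots,p_k$ be admissible for $v_1,\dots,v_k\in S^{n-1}$. For sets $A_1,\dots,A_k\subseteq S^{n-1}$, write*
$$P=\Pr(x_i\in A_i\text{ for all }i),\qquad m=\prod_i\sigma(A_i)^{p_i}.$$
*Then for every $0<\delta<1$,*
$$P\ \ge\ m^{1/(1-\delta)}-2^ke^{-\delta n/4}. \tag{2}$$
*In particular, $P\ge m/2$ whenever $n\ge144k^2$ and $m\ge e^{-\sqrt n/8}$.*

For the regular simplex, $\lambda=\min\{1-r,\,1+(k-1)r\}>0$, so Theorem 1.1 of [9] follows at once. To match the explicit constants of Theorem GL, we only have to choose the $p_i$ well.

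**Corollary 2.** *For a non-antipodal inductive configuration, let $D_R=Q_0+\dots+Q_{k-1}$. If $n\ge144k^2$ and $\sigma(A)\ge e^{-\sqrt n/(8D_R)}$, then a random copy lies in $A$ with probability at least $\frac12\sigma(A)^{D_R}$.*

This contains Theorem GL. Indeed, $C_R-D_R=Q_1+\dots+Q_{k-2}\ge0$, and the new threshold is below $n^{-\epsilon_R}$ for large $n$.

Sections 2 and 3 prove these two statements. Section 4, which they do not depend on, recovers the two-set inequality of [9] and records some other consequences.

### The method and its sources

We run the heat flow on the indicators of the $A_i$ and follow the expectation of a product of their powers. Carlen, Lieb and Loss [5] used such a flow to prove upper bounds on the sphere, and Barthe, Cordero-Erausquin, Ledoux and Maurey [2] extended it to $SO(n)$. Chen, Dafnis and Paouris [7] used a semigroup to prove the Gaussian analogue $P\ge m$ under condition (1). Step 1 below follows these works, but we use none of their results.

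In Gaussian space the expectation is monotone. On the sphere this must fail, because a small cap contains no copy at all. The new observation is that the failure comes only from gradients with a large component in the span of $x_1,\dots,x_k$, and that this is exponentially unlikely.

## 2. Proof of Theorem 1

Superscripts $a,b$ denote coordinates, and $\nabla,\Delta$ are the gradient and Laplacian of the sphere. We use two textbook facts (see [1, 8]).

* We have $\Delta=\sum_{a<b}L_{ab}^2$, where $L_{ab}=x^a\partial_b-x^b\partial_a$ differentiates along the rotations of the $(a,b)$ coordinate plane.
* If $\sigma(A)>0$, the heat flow $f=e^{t\Delta}\mathbf 1_A$ is smooth for $t>0$, with $\partial_tf=\Delta f$ and $0<f\le1$. It converges in $L^1$ to $\mathbf 1_A$ as $t\to0$, and to the constant $\sigma(A)$ as $t\to\infty$.

We may assume that each $\alpha_i=\sigma(A_i)$ is positive.

**Step 1: differentiate.** For exponents $q_i\ge1$, put
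$$f_i=e^{t\Delta}\mathbf 1_{A_i},\qquad h_i=q_i\log f_i,\qquad u_i=\nabla h_i(x_i)\in x_i^\perp,$$
$$W=\prod_if_i(x_i)^{q_i}=\exp\Big(\sum_ih_i(x_i)\Big),\qquad \Phi(t)=\mathbb E\,W.$$
Each $x_i$ is uniform on the sphere, and $z\mapsto\prod_i z_i^{q_i}$ is Lipschitz on $[0,1]^k$. Hence
$$\Phi(0+)=P,\qquad \Phi(\infty)=\prod_i\alpha_i^{q_i}.$$

Let $L_{ab}$ act on functions of $(x_1,\dots,x_k)$ by rotating all the points together. These rotations preserve the law of the tuple, so $\mathbb E\,L_{ab}^2W=0$. Summing over $a<b$ and using the chain rule gives
$$\mathbb E\Big[W\Big(\sum_i\Delta h_i(x_i)+\Gamma\Big)\Big]=0,\qquad\text{where}\quad \Gamma=\sum_{a<b}\Big(\sum_i(x_i^au_i^b-x_i^bu_i^a)\Big)^2.$$
The heat equation says that $\partial_th_i=\Delta h_i+|\nabla h_i|^2/q_i$. Therefore
$$\Phi'(t)=\mathbb E\Big[W\Big(\sum_i\frac{|u_i|^2}{q_i}-\Gamma\Big)\Big]. \tag{3}$$

**Step 2: discard some squares.** Let $\Pi$ be the orthogonal projection onto $V=\operatorname{span}(x_1,\dots,x_k)$. The number $2\Gamma$ is the squared Frobenius norm of $\sum_i(x_iu_i^{\mathsf T}-u_ix_i^{\mathsf T})$, so it can be computed in any orthonormal basis. Choose a basis whose first $k$ vectors span $V$, and keep only the terms with $a\le k<b$. In these terms $x_i^b=0$, so (1) gives
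$$\Gamma\ \ge\ \sum_{b>k}\Big|\sum_iu_i^b\,x_i\Big|^2\ \ge\ \sum_{b>k}\sum_i\frac{(u_i^b)^2}{p_i}\ =\ \sum_i\frac{|u_i|^2-|\Pi u_i|^2}{p_i}.$$

Now take $q_i=p_i/(1-\delta)>1$. The $i$th term on the right is nonnegative, and it is at least $|u_i|^2/q_i$ outside the event
$$E_i=\{|\Pi u_i|^2>\delta|u_i|^2\}.$$
Since $0\le W\le f_i(x_i)^{q_i}$, equation (3) yields
$$\Phi'(t)\le\sum_i\mathbb E\Big[f_i(x_i)^{q_i}\,\frac{|u_i|^2}{q_i}\,\mathbf 1_{E_i}\Big]. \tag{4}$$

**Step 3: the events $E_i$ are rare.** Condition on $x_i$. Then $u_i$ is a fixed vector in $x_i^\perp$. By rotation invariance, $V\cap x_i^\perp$ is a uniformly random $(k-1)$-dimensional subspace of $x_i^\perp$, and $\Pi u_i$ is the projection of $u_i$ onto it. Thus $|\Pi u_i|^2$ is distributed as $|u_i|^2Y$, where
$$Y=\frac{g_1^2+\dots+g_{k-1}^2}{|g|^2}$$
and $g$ is a standard Gaussian vector in $\mathbb R^{n-1}$.

As $Y$ is independent of $|g|$, we have $\mathbb E[g_1^2+\dots+g_{k-1}^2\mid Y]=(n-1)Y$. Jensen's inequality gives
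$$\mathbb E\,e^{(n-1)Y/4}\le\mathbb E\,e^{(g_1^2+\dots+g_{k-1}^2)/4}=2^{(k-1)/2}.$$
By Markov's inequality,
$$\Pr(E_i\mid x_i)\le\tau:=2^{(k-1)/2}e^{-\delta(n-1)/4}.$$

**Step 4: integrate.** The factor multiplying $\mathbf 1_{E_i}$ in (4) depends only on $x_i$. Hence
$$\Phi'(t)\le\tau\sum_iq_i\int f_i^{q_i-2}|\nabla f_i|^2\,d\sigma=-\tau\sum_i\frac1{q_i-1}\,\frac{d}{dt}\int f_i^{q_i}\,d\sigma,$$
where the equality is the heat equation followed by integration by parts. Integrate over $t\in(0,\infty)$ and use $1-\alpha^{q-1}\le(q-1)\log(1/\alpha)$:
$$m^{1/(1-\delta)}-P\ \le\ \tau\sum_i\frac{\alpha_i-\alpha_i^{q_i}}{q_i-1}\ \le\ \tau\sum_i\alpha_i\log\frac1{\alpha_i}\ \le\ \frac{k\tau}{e}.$$
Since $k\le2^{(k+1)/2}$, this proves (2).

Finally, suppose that $n\ge144k^2$ and $m\ge e^{-\sqrt n/8}$, and take $\delta=n^{-1/2}$. Then
$$m^{1/(1-\delta)}\ge m^{1+2\delta}\ge e^{-1/4}m\ge\tfrac34m,$$
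while
$$2^ke^{-\sqrt n/4}\le 2^ke^{-\sqrt n/8}\,m\le(2e^{-3/2})^k\,m\le\tfrac14m.$$
So $P\ge m/2$. ∎

## 3. Proof of Corollary 2

By Theorem 1 with all $A_i=A$, it suffices to find admissible exponents with sum $D_R$. We use induction on $k$, starting from $p_1=1$ for a single vector.

Let $\rho=|c_1|$. For $j\ge2$, write $v_j=c_1v_1+\sqrt{1-\rho^2}\,w_j$, where $w_j$ is a unit vector orthogonal to $v_1$. Then $\langle w_i,w_j\rangle=\phi_{c_1}(r_i)$ for $2\le i<j$. So $w_2,\dots,w_k$ is inductive with parameters $c_2,\dots,c_{k-1}$. By induction it has admissible exponents $p_2',\dots,p_k'$ with sum $D'=(D_R-1)/Q_1$.

Given $s\in\mathbb R^k$, put $y=s_1+c_1\sum_{j\ge2}s_j$ and $Z=\sum_{j\ge2}s_j^2/p_j'$. Then
$$\Big|\sum_is_iv_i\Big|^2\ge y^2+(1-\rho^2)Z=\big[y^2+\rho(1-\rho)Z\big]+(1-\rho)Z.$$
Two applications of Cauchy–Schwarz give
$$s_1^2\le\big(|y|+\rho\sqrt{D'Z}\big)^2\le\Big(1+\frac{\rho D'}{1-\rho}\Big)\big[y^2+\rho(1-\rho)Z\big].$$
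Hence the exponents
$$p_1=1+\frac{\rho D'}{1-\rho},\qquad p_j=\frac{p_j'}{1-\rho}\quad(j\ge2)$$
are admissible. Their sum is $1+Q_1D'=D_R$. ∎

This completes the proof of Theorem GL.

## 4. Complements

### The two-set inequality

Guruswami and Li also prove a two-set inequality with error $O_r(1/n)\sqrt{\sigma(A_1)\sigma(A_2)}$ [9, Theorem 4.3]. Identity (3) gives it with an explicit constant.

**Proposition 3.** *Let $(x_1,x_2)$ be a random pair of unit vectors with inner product $r\in(-1,1)$, and let $\alpha_i=\sigma(A_i)$. Then*
$$\Pr(x_1\in A_1,\ x_2\in A_2)\ge(\alpha_1\alpha_2)^{1/(1-|r|)}-\frac{1+|r|}{1-|r|}\cdot\frac{\sqrt{\alpha_1\alpha_2}}{n-1}.$$

*Proof.* Assume $\alpha_1\alpha_2>0$, and use Step 1 with $q_1=q_2=q=1/(1-|r|)$. Expanding the squares gives
$$\Gamma=|u_1|^2+|u_2|^2+2r\langle u_1,u_2\rangle-2\langle u_1,x_2\rangle\langle u_2,x_1\rangle.$$
The first three terms sum to at least $(|u_1|^2+|u_2|^2)/q$. Since $W\le f_1(x_1)f_2(x_2)$, equation (3) gives
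$$\Phi'(t)\le2q^2\,\mathbb E\big|\langle\nabla f_1(x_1),x_2\rangle\langle\nabla f_2(x_2),x_1\rangle\big|\le\frac{2q^2(1-r^2)}{n-1}\|\nabla f_1\|_2\|\nabla f_2\|_2.$$
The last step uses Cauchy–Schwarz and the fact that, given either point, the component of the other orthogonal to it has length $\sqrt{1-r^2}$ and a uniform direction.

Now integrate in $t$ and apply Cauchy–Schwarz again, using
$$2\int_0^\infty\|\nabla f_i\|_2^2\,dt=-\int_0^\infty\frac d{dt}\|f_i\|_2^2\,dt=\alpha_i-\alpha_i^2\le\alpha_i.$$
The claim follows because $q^2(1-r^2)=(1+|r|)/(1-|r|)$. ∎

### Other consequences of Theorem 1

**Small sets and general simplices.** For any linearly independent configuration, take $p_i=1/\lambda$ and $\delta=1/2$ in (2). Since $\lambda\le1$, we get
$$\Pr(x_1,\dots,x_k\in A)\ge\tfrac12\,\sigma(A)^{2k/\lambda}\qquad\text{whenever}\quad\sigma(A)\ge2e^{-\lambda n/(16k)}. \tag{5}$$
This answers the question in [9, §5] about exponentially small sets. It also gives the density version of the Matoušek–Rödl theorem for simplices asked for there. Indeed, the affine hull of a simplex on the sphere with circumradius less than $1$ misses the origin, so its vertices are linearly independent. In particular, (5) covers every triangle that does not lie on a great circle.

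**Orthogonal vectors.** By (5) with $\lambda=1$, a set with no $k$ pairwise orthogonal vectors has measure less than $2e^{-n/(16k)}$. This improves the bound of [13] when $k=o(\sqrt n)$.

**Signed simplices.** Taking each $A_i$ to be $A$ or $-A$ gives the same bounds for the event that $x_1,\dots,x_b,-x_{b+1},\dots,-x_k$ all lie in $A$. For regular simplices with $-\frac1{k-1}<r<1$, this answers the question of Brakensiek, Guruswami and Sandeep [4] in the form stated in [9, §1].
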